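# The Price of Blindness in Diffusive Search with a Finite Supply of Directional Flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusing searcher can shorten its exit time by leaving $N$ directional flags along its path, each of which reflects it towards the target with probability $p$. We ask how much it loses when it must choose the deposition times in advance instead of using its position. We first show that the best known informed protocol is optimal among all feedback rules. For total reflection, we solve the blind problem over all schedules to second order in $N^{-1/2}$. The ratio of the optimal blind and informed search times tends to $\pi/2$, rather than to the predicted $\pi-1$. Equal intervals are not optimal at second order, whereas intervals inversely proportional to the survival probability are. For partial reflection, we solve Poissonian deposition exactly at large $N$. Its ratio is an explicit infinite product that never exceeds $2$ and tends to $4/\pi$ for weak flags. Finally, we prove that every blind schedule loses a fixed factor, uniformly in $p$, once $Np\ge40$.

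## I. Introduction

Foraging insects, migrating cells and exploring robots can speed up a search by marking the ground they have covered [1]. When the marks come from a finite supply, the searcher has to decide when to spend them, and the quality of this decision depends on what it knows about its own progress.

Meyer [2,3] recently posed this allocation problem for a one-dimensional diffusing agent. He compared *informed* protocols, which use the position, with *blind* protocols, which use only a clock, and concluded that environmental memory makes blindness costly. His analytical evidence comes from a model of directional flags. For this model he optimized over informed rules that deposit at first visits to prescribed positions. For blind deposition of totally reflecting flags, he assumed equal intervals and that every trajectory exhausts the supply. This approximation predicts a blind-to-informed ratio tending to $\pi-1$. Blind deposition of several partially reflecting flags was studied by simulation.

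Related problems have a longer history. The best fixed placement of drifts on a lattice was studied by Procaccia and Rosenthal [4] and by Lampert and Shapira [5]. Brownian ratchets with a randomly advancing wall have explicitly known speeds [6]. Norris, Rogers and Williams [7] used a Ray–Knight theorem to find the speed of a Brownian motion driven by its own local time (see also [8]). Their strategy guides our treatment of partial reflection. None of these works optimizes a deposition schedule.

In this work, we replace the approximation of [2,3] by bounds that hold for every schedule. The starting point is an exact identity that expresses the search time through the flag configuration left behind. The auto-chemotactic and pulling models of [2] are not considered.

## II. Problem Setting

A walker $X_t$ starts at the reflecting origin, and $T$ is the first time it reaches $L$. We take the diffusion constant $D=1/2$, so that the free mean first-passage time (MFPT) is $\bar{\mathcal T}_0=L^2$. Ratios of MFPTs do not depend on $L$, and we choose the unit of length separately in each derivation.

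Let $0<p\le1$ and $q=1-p$, with $0^0=1$. In the continuous model of [2], a flag is a downward potential step of height $-\ln q$ in thermal units. Between depositions, $X$ is thus a Brownian motion with finitely many skew points. We use three standard properties of this process [9,10].

1. We have $X=B+A$, where $B$ is a Brownian motion and $A$ is nondecreasing. The process $A$ grows only when $X$ is at the origin or at a flag.
2. Let $f$ be continuous and piecewise smooth, with $f'(x^+)=q^jf'(x^-)$ at each point carrying $j$ flags. Then $df(X)=f'(X)\,dB+\frac12f''(X)\,dt$, apart from a reflection term at the origin that vanishes if $f'(0)=0$.
3. At a single flag, the occupation densities just to the left and just to the right grow in the ratio $q:1$.

A deposition rule is a sequence of stopping times $\tau_1\le\dots\le\tau_N$, possibly infinite. Flag $k$ is placed at $X_{\tau_k}$ if $\tau_k<T$. Unused flags are counted as lying at $L$. We write $\bar T$ for the MFPT of a rule, $\bar T_{\rm inf}$ for its infimum over all rules, and $\bar T_{\rm bl}$ for its infimum over deterministic times. Times drawn independently of the motion form a mixture of deterministic schedules, so their MFPT is at least $\bar T_{\rm bl}$.

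The *price of blindness* is $\kappa_N(p)=\bar T_{\rm bl}/\bar T_{\rm inf}$. We prove four statements.

**(a)** Over all feedback rules,
$$\bar T_{\rm inf}=\frac{2-p}{2+(N-1)p}\,\bar{\mathcal T}_0 .\tag{1}$$

**(b)** Let $Q$ be the upper tail of the standard normal law and $\sigma^2=\pi/2-1$. Then
$$\kappa_N(1)=\frac\pi2\Big[1+\frac{\gamma}{\sqrt N}+o(N^{-1/2})\Big],\qquad \gamma=2\sigma\int_{-\infty}^{\infty}\big(\sqrt Q-Q\big)\,dx\approx1.06 .\tag{2}$$

**(c)** For deposition at the best Poisson rate, $\bar T/\bar T_{\rm inf}$ converges as $N\to\infty$ to
$$\kappa_{\rm P}(p)=\frac{2}{2-p}\prod_{j=1}^\infty\frac{\chi_{2j}^2}{\chi_{2j-1}\chi_{2j+1}},\qquad \chi_k=\sum_{i=0}^{k-1}\Big(1-\frac ik\Big)q^i .\tag{3}$$
Hence $\limsup_N\kappa_N(p)\le\kappa_{\rm P}(p)$. Moreover, $\kappa_{\rm P}(p)\le\frac{3-p}{2-p}\le2$, and $\kappa_{\rm P}(p)\to4/\pi$ as $p\to0$.

**(d)** There is an absolute constant $c>0$ such that
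$$\kappa_N(p)\ge1+c\qquad\text{whenever }Np\ge40 .\tag{4}$$

## III. Informed Deposition

Let $n_t(z,y)$ be the number of flags in $(z,y)$ at time $t$. The Kramers time from $0$ to $x$ in the landscape frozen at time $t$ is
$$F_t(x)=2\int_0^xdy\int_0^ydz\;q^{\,n_t(z,y)} .$$
It satisfies $F_t''=2$ between flags, $F_t'(0)=0$, and the matching condition of property 2. Therefore $F_t(X_t)-t$ is a martingale between depositions.

A deposition does not change $F_t(X_t)$, since this quantity involves only flags strictly to the left of the walker. The martingale property thus holds throughout the search. As $0\le F_t\le L^2$, optional stopping gives $\bar T\le L^2$ and, for any stopping time $\zeta\le T$,
$$\mathbb E[T-\zeta\mid\mathcal F_\zeta]=\mathbb E[F_T(L)\mid\mathcal F_\zeta]-F_\zeta(X_\zeta).\tag{5}$$
In particular, $\bar T=\mathbb E F_T(L)$. *For every rule, the MFPT equals the mean Kramers time of the final landscape.* Since $F_t(L)$ is nonincreasing in $t$, Eq. (5) also shows that continuing to deposit is never worse than stopping.

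Now order the final positions as $0=x_0\le x_1\le\dots\le x_N\le x_{N+1}=L$, and define
$$d_i=x_{i+1}-x_i,\qquad s_i=\sum_{j=i}^Nq^{j-i}d_j,\qquad s_{N+1}=0 .$$
Then $d_i=s_i-qs_{i+1}$, and
$$L=s_0+p\sum_{i=1}^Ns_i,\qquad F_T(L)=\sum_{i=0}^Nd_i(d_i+2qs_{i+1})=s_0^2+(1-q^2)\sum_{i=1}^Ns_i^2 .$$
Completing the squares with $s_*=L/(1+q+Np)$ gives
$$\bar T=(1+q)Ls_*+\mathbb E\Big[\big(s_0-(1+q)s_*\big)^2+(1-q^2)\sum_{i=1}^N(s_i-s_*)^2\Big].\tag{6}$$

The bracket vanishes when $x_k=s_*[1+(k-1)p]$. The rule of [2] produces this configuration by depositing at first visits to these points, which proves (a). The value (1) is Meyer's. The new content is that no use of the past trajectory improves on it, and that Eq. (6) measures the loss of any other rule exactly.

## IV. Blind Deposition

### A. Total reflection

Let $p=1$, $\tau_0=0$ and $\tau_{N+1}=\infty$. Write
$$a_k=\sqrt{\tau_k-\tau_{k-1}},\qquad P_k=\mathbb P(T>\tau_k),\qquad \mu=\sqrt{2/\pi}.$$
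During step $k$, the walker is a Brownian motion reflected at the latest flag. Let $D_k$ be its displacement during this step, stopped at $T$. Then $\sum_kD_k=L$, and $\mathbb ED_k^2$ is the mean time spent in the step.

#### 1. A bound for every $N$

Write $L=\mu M$ and $G_k=\mathbb E[2D_k/\mu-D_k^2]$, so that $\sum_{k=1}^{N+1}G_k=2M-\bar T$.

Reflected Brownian motion is a submartingale, so $\mathbb ED_k\le\mu a_kP_{k-1}$. Also $\mathbb ED_k^2\ge a_k^2P_k$. For finite $a_k$ this gives
$$G_k\le P_k(2a_k-a_k^2)+2a_k(P_{k-1}-P_k).\tag{7}$$

We claim that
$$G_k\le1+2\pi(P_{k-1}-P_k)\quad(k\le N),\qquad G_{N+1}\le2\pi P_N .\tag{8}$$
For $a_k\le\pi$, this follows from Eq. (7). Otherwise, note that $2D/\mu-D^2$ is at most $\pi/2$ and is positive only for $D<2/\mu$. An uninterrupted step ends below $2/\mu$ with probability at most $2/a_k$, so such steps contribute at most $\pi/a_k<1$. Interrupted steps contribute at most $\frac\pi2(P_{k-1}-P_k)$. The last step is always interrupted. This proves Eq. (8).

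Summing gives $\bar T\ge2M-N-2\pi$. With the unit of length chosen so that $M=N+2\pi$, we obtain
$$\bar T_{\rm bl}\ge\frac{\pi}{2(N+2\pi)}\,\bar{\mathcal T}_0 .\tag{9}$$

#### 2. Lower bound at second order

Now take $M=N$, so that $\bar T/\bar{\mathcal T}_0=\pi\bar T/(2N^2)$. It suffices to consider schedules with $\bar T\le N+C\sqrt N$ for a fixed $C$. Let $\Lambda_k\ge0$ be the slack in the $k$-th inequality of Eq. (8). Then
$$\sum_k\Lambda_k=\bar T-N+2\pi=O(\sqrt N).\tag{10}$$

Let $j\le N+1$ be the first index with $a_j>N^{1/3}$. For $k<j$, set $y_k=\sum_{i\le k}a_i$ and $v_k=\sum_{i\le k}a_i^2$. If the target is ignored, the position at time $\tau_k$ is $S_k=\sum_{i\le k}a_i|\xi_i|$, with independent standard normal variables $\xi_i$. It has mean $\mu y_k$ and variance $\mu^2\sigma^2v_k$.

Gaussian tail bounds show that, with probability $1-o(1)$, the maximum up to $\tau_k$ exceeds $S_k$ by at most $N^{2/5}$. If $y_k\ge N/2$, then $v_k\ge y_k^2/N\ge N/4$, and the Berry–Esseen theorem [11] gives, uniformly in $u$,
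$$\mathbb P(S_k\le L-u)=Q\Big(\frac{y_k-N+u/\mu}{\sigma\sqrt{v_k}}\Big)+O(N^{-1/6}).\tag{11}$$

*Long steps come late.* Fix $w>0$ and let $\mathcal E_k=\{T>\tau_k,\ S_k\le L-\sqrt N\}$. There is $\delta=\delta(w)>0$ such that, for large $N$,
$$\mathbb P(\mathcal E_k)\ge\delta\qquad\text{if }k<j\text{ and }y_k\le N+w\sqrt N .\tag{12}$$
For $y_k\ge N/2$, this follows from Eq. (11) and the bound on the maximum. For $y_k<N/2$, use Chebyshev's inequality and $v_k\le N^{4/3}$ in place of Eq. (11).

On $\mathcal E_{j-1}$, step $j$ lasts at least $N^{2/3}/2$ on average. Since $2D/\mu-D^2\le\pi-D^2/2$, we get
$$\Lambda_j\ge-G_j\ge\tfrac14N^{2/3}\,\mathbb P(\mathcal E_{j-1})-\pi .$$
Equation (10) forces $\mathbb P(\mathcal E_{j-1})\to0$. By Eq. (12), $y_{j-1}>N+w\sqrt N$ for large $N$.

*The earlier steps are almost equal.* Put $\lambda_k=1-P_k+P_k(a_k-1)^2\ge0$. Equations (7) and (10) give
$$\sum_{k<j}\lambda_k\le\bar T-N+O(N^{1/3}).\tag{13}$$
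Let $n$ be the last index with $y_n\le N+w\sqrt N$. By Eq. (12), $P_k\ge\delta$ for $k\le n$, so $\sum_{k\le n}(a_k-1)^2=O(\sqrt N)$. By Cauchy–Schwarz,
$$v_k-y_k=\sum_{i\le k}(a_i-1)^2+\sum_{i\le k}(a_i-1)=O(N^{3/4})\qquad(k\le n).$$
Hence, uniformly in the window $|y_k-N|\le w\sqrt N$,
$$P_k=Q\Big(\frac{y_k-N}{\sigma\sqrt N}\Big)+o(1).$$

*The window carries the loss.* We have
$$\lambda_k=1+P_ka_k^2-2P_ka_k\ge2a_k\big(\sqrt{P_k}-P_k\big),\tag{14}$$
with equality when $a_k^2=1/P_k$. The sum of the right-hand side over the window is a Riemann sum in $y$, with mesh at most $N^{1/3}$. Equation (13) therefore yields
$$\bar T-N\ge2\sigma\sqrt N\int_{-w/\sigma}^{w/\sigma}\big(\sqrt Q-Q\big)\,dx-o(\sqrt N).$$
Letting $w\to\infty$ gives the lower bound in Eq. (2), since $\bar T_{\rm inf}=\bar{\mathcal T}_0/(N+1)$.

#### 3. An optimal schedule

We now build a schedule that saturates Eq. (14). Fix $w\ge1$ and define
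$$\varphi(x)=\begin{cases}1,&x<-w,\\ Q(x)^{-1/2},&|x|\le w,\\ x^2,&x>w.\end{cases}$$
For $L=\mu M$, start from $y_0=0$ and set
$$\theta_k=\frac{y_k-M}{\sigma\sqrt M},\qquad a_{k+1}=\varphi(\theta_k).$$
Stop at the first $n$ with $\theta_n\ge\ln M$. For large $M$, all steps lie between $1$ and $\ln^2M$. Writing $n=\sum_ka_{k+1}/\varphi(\theta_k)$ as a Riemann sum gives
$$n=M+\sigma\sqrt M\,[I_1+o(1)],\qquad I_1=\int_{-w}^\infty\frac{dx}{\varphi}-w .$$

For $\theta_k\ge-w$ we have $v_k=M+O(\sqrt M\ln^3M)$. Hence $P_k\le\mathbb P(S_k<L)\le Q(\theta_k)+o(1)$.

To control the tail, use $e^{-x}\le1-x+x^2/2$ for $x\ge0$. It gives $\mathbb P(S_k\le\mu y_k-u)\le e^{-u^2/(2v_k)}$. As $\mu^2\sigma^2>1/3$, this implies $P_k\le e^{-\theta_k^2/6}$ for $\theta_k\ge0$ and large $M$. In particular $L^2P_n\to0$, and dominated convergence gives
$$\bar T\le\sum_{k<n}a_{k+1}^2P_k+L^2P_n\le M+\sigma\sqrt M\,[I_2+o(1)],\qquad I_2=\int_{-w}^\infty\varphi Q\,dx-w .$$

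Choose $M=N-\sigma(I_1+\eta)\sqrt N$ with $\eta>0$. Then $n\le N$ for large $N$, and
$$\frac{\bar T}{\bar{\mathcal T}_0}\le\frac{\pi}{2N}\Big[1+\frac{\sigma(I_1+I_2+\eta)+o(1)}{\sqrt N}\Big].$$
Since $\int_{-w}^wQ\,dx=w$,
$$I_1+I_2=2\int_{-w}^w\big(\sqrt Q-Q\big)\,dx+\int_w^\infty\big(x^{-2}+x^2Q\big)\,dx .$$
Letting $w\to\infty$ and $\eta\to0$ completes the proof of (b).

Equal intervals cannot achieve a correction of order $N^{-1/2}$. Indeed, take $M=N$ and suppose that $a_k\equiv a$ and $\bar T\le N+C\sqrt N$. The argument of Sec. IV A 2 gives $a\to1$ and $y_N>N+w\sqrt N$ for every fixed $w$. Then $(w+o(1))\sqrt N$ indices satisfy $N\le y_k\le N+w\sqrt N$, and each has $\lambda_k\ge\frac12-o(1)$. Equation (13) forces $C\ge w/2$ for every $w$, which is impossible.

The schedule built above is steady until arrival becomes likely. It then slows down, with $\tau_k-\tau_{k-1}\propto1/P_k$, and keeps a reserve for late trajectories. This is consistent with the lengthening of the last intervals observed numerically in [2].

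The value $\pi-1$ arises there from assuming that every trajectory exhausts the supply. At the interval selected by that approximation, asymptotically half of the trajectories arrive first, and they are charged for time they never spend.

### B. Partial reflection

For $p<1$ the walker revisits old flags, and its displacements are no longer independent. With Poissonian deposition, however, the problem becomes Markovian in space. We set the deposition rate to $1$ and first take an unlimited supply.

#### 1. The occupation profile

Let $Z_y$ be the occupation density at $L-y$ up to time $T$, so that $T=\int_0^LZ_y\,dy$. We claim that $Z$ is the Markov process started at $0$ with generator
$$\mathcal Gf(z)=2zf''(z)+2f'(z)+z\int_0^1\big[f\big((1-pu)z\big)-f(z)\big]\,du .\tag{15}$$

We use the following consequence of the two Ray–Knight theorems and the additivity of squared Bessel processes [12, Ch. XI]. Start a reflecting Brownian motion in $[a,b]$ at $a$, and stop it when its occupation density at $b$ reaches $z$. For $z=0$, stop it on first hitting $b$. Its occupation profile, read from $b$ to $a$, is then a two-dimensional squared Bessel process started at $z$. This process, BESQ(2), has generator $2z\partial_z^2+2\partial_z$.

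Label each flag by its position $x$ and by the occupation density $u$ already accumulated there when it is deposited. Given labels $(x_i,u_i)$ with distinct positions, let $\mathbb E^{x,u}$ refer to the walker for which $x_i$ becomes a flag when the density there reaches $u_i$.

Exactly $n$ Poisson depositions, at times $t_1<\dots<t_n<T$, have weight $e^{-T}dt_1\cdots dt_n$. The occupation formula [12, Ch. VI] states that
$$\int_0^Tg(t)\,dt=\int dx\int_0^{Z_{L-x}}du\;g\big(t_x(u)\big),$$
where the stopping time $t_x(u)$ is the inverse local time at $x$. Apply it successively to $t_n,\dots,t_1$, using the strong Markov property at each $t_x(u)$. A given set of labels is activated in exactly one time order, so we may order the labels by position instead. For a bounded functional $\Psi$, this gives
$$\mathbb E\Psi(Z)=\sum_{n\ge0}\int_{x_1>\dots>x_n}\prod_idx_i\,du_i\;\mathbb E^{x,u}\Big[\Psi(Z)\,e^{-\int_0^LZ_ydy}\prod_i\mathbf 1\{u_i<z_i\}\Big],\tag{16}$$
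where $z_i$ is the final density just to the right of $x_i$.

Under $\mathbb E^{x,u}$, cut the interval at the points $x_i$. The path in each cell, run in its own clock, is a reflecting Brownian motion. These motions are driven by the orthogonal martingales $\int\mathbf 1_{\rm cell}(X)\,dB$, so they are independent by Knight's theorem [12, Ch. V].

The rightmost cell is stopped on hitting $L$. By property 3, the cell to the left of $x_i$ is stopped when its density at $x_i$ reaches
$$\min(z_i,u_i)+q(z_i-u_i)^+ .$$
This level depends only on the cells further right. Hence $Z$ is a BESQ(2) process in each cell, and it jumps from $z_i$ to this level at $x_i$.

Equation (16) is therefore the expansion, in the number of jumps, of a BESQ(2) process that jumps at rate $z$ from $z$ to $u+q(z-u)$, with $u$ uniform on $(0,z)$. This is the process defined by Eq. (15).

#### 2. The mean density

Since $\int_0^1(1-pu)^kdu=\frac1{k+1}\sum_{i=0}^kq^i$, the generator acts on powers as
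$$\mathcal Gz^k=2k^2z^{k-1}-\psi_kz^{k+1},\qquad \psi_k=\frac{pk\chi_k}{k+1}.$$
All moments of $Z_y$ are finite by comparison with BESQ(2). They are bounded uniformly in $y$, because $\mathcal Gz^k+z^k$ is bounded above.

Define the random spatial averages $m_k=L^{-1}\int_0^LZ_y^k\,dy$, so that $m_0=1$ and $m_1=T/L$. Dynkin's formula gives
$$m_{k+1}-g_km_{k-1}=\frac{\mathcal M_L-Z_L^k}{\psi_kL},\qquad g_k=\frac{2k(k+1)}{p\chi_k},\tag{17}$$
where $\mathcal M$ is a martingale. Its quadratic variation and the fourth powers of its jumps have compensators that are integrals of polynomials in $Z$. The Burkholder–Davis–Gundy inequality with jumps thus gives $\mathbb E\mathcal M_L^4=O(L^2)$. For fixed $k$ and $\varepsilon$, the right-hand side of Eq. (17) is therefore smaller than $\varepsilon$ in modulus with probability $1-O(L^{-2})$.

The recursion does not determine $m_1$ directly, but positivity does, as in the classical proof of Wallis' formula. Put
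$$U_n=g_1g_3\cdots g_{2n-1},\qquad V_n=g_2g_4\cdots g_{2n}.$$
Up to errors $O_n(\varepsilon)$, Eq. (17) gives $m_{2n}=U_n$ and $m_{2n+1}=V_nm_1$. Cauchy–Schwarz gives $m_k^2\le m_{k-1}m_{k+1}$ for each trajectory. Taking $k=2n$ and $k=2n+1$, we find, with probability $1-O(L^{-2})$,
$$\frac{U_n^2}{V_n^2}\,g_{2n}-O_n(\varepsilon)\le m_1^2\le\frac{U_n^2}{V_n^2}\,g_{2n+1}+O_n(\varepsilon).\tag{18}$$

The two bounds have a common limit. To see this, note that
$$\chi_{k+1}-\chi_k=\frac{1}{k(k+1)}\sum_{i=1}^kiq^i$$
is half a weighted average of $q,\dots,q^k$, and so is nonincreasing in $k$. Hence $\delta_k=\ln(\chi_{k+1}/\chi_k)$ is nonincreasing, and $0\le\delta_k\le1/(k-1)$ for $k\ge2$. It follows that $g_{2n+1}/g_{2n}\to1$ and that the product in Eq. (3) converges to $\exp(\delta_1-\delta_2+\delta_3-\cdots)$.

Using $g_1=4/p$ and $\prod_{j\ge1}\frac{(2j-1)(2j+2)}{2j(2j+1)}=\frac12$, the common limit is
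$$z_*^2=g_1\prod_{j\ge1}\frac{g_{2j-1}g_{2j+1}}{g_{2j}^2}=\frac{2-p}{p}\,\kappa_{\rm P}(p).$$
Take $n$ large and then $\varepsilon$ small in Eq. (18). For every $\eta>0$ we obtain
$$\mathbb P\big(|T/L-z_*|>\eta\big)=O(L^{-2}).\tag{19}$$
Since $\mathbb Em_1^2\le\mathbb Em_2$ is bounded, we also have $\mathbb ET/L\to z_*$.

#### 3. Finite supply

Now stop depositing after $N$ flags, and let $T^\infty$ denote the search time with unlimited supply. The two processes agree up to $\tau_{N+1}$, so Eq. (5) gives
$$\mathbb ET^\infty\le\bar T\le\mathbb ET^\infty+L^2\,\mathbb P(T^\infty>\tau_{N+1}).$$
By scaling, optimizing the rate amounts to choosing $L$. Fix $\eta>0$.

- For $L=N/[(1+\eta)z_*]$, Eq. (19) and the concentration of $\tau_{N+1}$ make the last term $O(1)$. Thus $N\bar T/L^2\to(1+\eta)z_*^2$.
- For $L\le(1+\eta)N/z_*$ with $L\to\infty$, the left inequality gives $\liminf N\bar T/L^2\ge z_*^2/(1+\eta)$. If $L$ stays bounded, no flag is deposited with probability bounded below, and $\bar T/L^2$ does not tend to zero.
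- For $L>(1+\eta)N/z_*$, with probability tending to one all flags are spent before the walker reaches $L'=(1+\eta/2)N/z_*$. Then $F_T(L)\ge(L-L')^2$, and again $\bar T/L^2$ does not tend to zero.

The optimal Poisson rate therefore gives $N\bar T/\bar{\mathcal T}_0\to z_*^2$. Dividing by Eq. (1) proves Eq. (3).

The alternating series is at most $\delta_1=\ln(1+q/2)$, so $\kappa_{\rm P}\le(3-p)/(2-p)$. It also converges uniformly in $q\in[0,1]$. At $q=1$ we have $\chi_k=(k+1)/2$, so
$$\lim_{p\to0}\kappa_{\rm P}(p)=\prod_{j\ge1}\frac{(2j+1)^2}{2j(2j+2)}=\frac4\pi .$$
This completes the proof of (c).

Two checks are available. At $p=1$, the walker advances by $1/\sqrt2$ on average per unit exponential interval, in agreement with $z_*^2=2$. As $p\to0$, the flags formally act as a drift equal to $p/2$ times the local time. The speed $\sqrt{\pi p/8}$ given by the formula of [7,8] for this drift matches $1/z_*$ to leading order.

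### C. Arbitrary schedules

It remains to show that no schedule removes the loss. The idea is that a blind searcher sometimes lingers while its clock keeps releasing flags. The resulting crowding cannot be undone, and Eq. (6) charges for it.

Assume $Np\ge40$ and choose units with $s_*=1$. Then $\bar T_{\rm inf}=(1+q)(1+q+Np)\le3Np$. Put $e_i=s_i-1$ and $\epsilon=N^{-1}\sum_{i=1}^N\mathbb Ee_i^2$. Equation (6) gives
$$\bar T/\bar T_{\rm inf}\ge1+\epsilon/3 .\tag{20}$$
We may assume $\bar T\le2\bar T_{\rm inf}$ and $\epsilon\le1/4$, since otherwise the ratio is at least $13/12$.

Let $h=\lceil2/p\rceil$, so that $hp\le3$ and $q^h<1/4$. Call a flag *crowded* if it lies in a closed interval of length $1/4$ containing at least $2h$ flags of the final configuration.

#### 1. Crowding is costly

A crowded flag belongs to a cluster of $2h$ spatially consecutive flags spanning at most $1/4$. If ranks $i$ and $i+h$ lie in this cluster, then $s_i\le\frac14+\frac14s_{i+h}$. Thus $e_i-e_{i+h}/4\le-1/2$, and Cauchy–Schwarz gives $e_i^2+e_{i+h}^2\ge4/17$.

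The sum of $e_i^2$ over a cluster is therefore at least $\frac2{17}$ times its size. A minimal family of clusters covering the crowded flags covers each rank at most twice. Hence
$$\#\{\text{crowded flags}\}\le17\sum_{i=1}^Ne_i^2 .\tag{21}$$

#### 2. Many blocks of flags are released quickly

Let $n=\lfloor N/2\rfloor$. If $T\le\tau_n$, at least $N/2$ flags lie at $L$ and have $e_i=-1$. Hence $\mathbb P(T\le\tau_n)\le2\epsilon\le1/2$. Since $\tau_n$ is deterministic, $\tau_n\le2\bar T\le12Np$.

There are at least $N/3$ indices $k\le n-2h+1$, and over these indices
$$\sum_k(\tau_{k+2h-1}-\tau_k)\le2h\tau_n\le72N .$$
At least $N/6$ of them therefore satisfy $\tau_{k+2h-1}-\tau_k\le t_0$, where $t_0=432$. We call these indices *fast*.

#### 3. A fast flag is crowded with probability bounded below

Let $k$ be fast, and condition on the past at time $\tau_k$. If $T\le\tau_k$, flags $k,\dots,k+2h-1$ all lie at $L$, and flag $k$ is crowded.

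Otherwise, put $x=X_{\tau_k}$ and $I=[x-\frac18,x+\frac18]$. Let $\zeta$ be the earliest of $T$, $\tau_k+t_0$, and the first time from $\tau_k$ on at which $I$ holds $2h$ flags. If the walker stays in $I$ until $\zeta$, flag $k$ is crowded in each of the three cases. We bound the probability of staying in two regimes.

*Strong flags, $p\ge1/2$.* Before $\zeta$, the interval $I$ holds at most seven flags. Suppose that $|B_t-B_{\tau_k}|\le1/200$ throughout $[\tau_k,\tau_k+t_0]$. By property 1, $X_t\ge x-1/200$. To reach $x+\frac18$, the walker would have to cross a flag-free interval of length at least $1/64$. During that crossing $A$ is constant, so $B$ would rise by at least $1/64$. This is impossible.

*Weak flags, $p<1/2$.* Here $q\ge4^{-p}$, so $q^{2h}\ge\omega:=4^{-6}$. Set $\beta=\omega/20$, $b=\max(x-\beta,0)$, and
$$H_t=\int_b^{X_t}q^{\,n_t(b,z)}\,dz .$$
Before $\zeta$, and while $b\le X_t\le x+\frac18$, we have
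$$\omega(X_t-b)\le H_t\le X_t-b .$$
Depositions do not change $H_t$. By property 2, its increment is a continuous martingale $\mathcal M$ with quadratic variation at most $t-\tau_k$, plus a reflection term at $0$ if $b=0$.

Suppose that $\sup|\mathcal M|\le\beta\omega/2$. If $b>0$, then $H$ starts at or above $\beta\omega$ and stays positive. In both cases $H\le2\beta$, by Skorokhod's lemma when $b=0$. Thus $b\le X_t\le x+1/10$ until $\zeta$.

A continuous martingale is a time-changed Brownian motion [12, Ch. V]. In both regimes, the walker therefore stays in $I$ with probability at least
$$c_1=\mathbb P\Big(\sup_{t\le t_0}|B_t|\le\beta\omega/2\Big)>0,$$
an absolute constant. The expected number of crowded flags is at least $c_1N/6$. Equation (21) gives $\epsilon\ge c_1/102$, and Eq. (20) proves (d) with $c=c_1/306$.

## V. Discussion

### A. Random target

The optimality of first-visit rules extends to a hidden target with any distribution on $(0,L]$. For a target at $l$, Eq. (5) gives $\bar T(l)=\mathbb EF_{T_l}(l)\ge\mathbb EF_{T_L}(l)$, where $T_l$ is the hitting time of $l$. After averaging over $l$, the right-hand side is an average of the search times of fixed configurations. Each of these is realized by a first-visit rule. No feedback rule can therefore beat the best fixed placement. We have not determined the blind constants for a random target.

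### B. Limits of the results

For total reflection, Eq. (2) settles the large-supply problem over all schedules. For $p<1$, we have shown that
$$1+c\le\liminf_{N\to\infty}\kappa_N(p)\le\limsup_{N\to\infty}\kappa_N(p)\le\kappa_{\rm P}(p).$$
The constant $c$ obtained here is extremely small. We have not proved that $\kappa_N(p)$ converges for $p<1$, nor identified its optimal schedule. Poisson timing is not optimal at $p=1$, where it gives $2$ instead of $\pi/2$. We conjecture that it becomes asymptotically optimal as $p\to0$, so that $4/\pi$ is the true price of blindness for weak flags.

### C. Conclusion

The search time of any deposition rule is the mean Kramers time of the landscape it leaves, and its excess over the optimum is a sum of squares measuring the irregularity of that landscape. A blind searcher cannot avoid such irregularity, however weak and numerous its flags are. With a large supply, the resulting loss is a factor of exactly $\pi/2$ for total reflection and at most $2$ for any $p$. It also depends on the strength of the flags: the bound $(3-p)/(2-p)$ is below $\pi/2$ for $p<0.24$, so weak flags suffer strictly less from blindness than walls do.
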